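\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{Theorem}{Theorem}
\newtheorem{propo}[Theorem]{Proposition}
\newtheorem{coro}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\bX}{\bar X}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title[Polynomiality characterizes the Gale-Robinson recurrences]
{Polynomiality characterizes\\ the Gale-Robinson recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Gale-Robinson recurrences divide at every step, and yet, started from a
string of 1's, they produce polynomials in their weights. Fomin and Zelevinsky
proved this. Bousquet-M\'elou, Propp and West, Speyer, and Carroll and Speyer
showed that these polynomials count perfect matchings or groves, and so have
nonnegative coefficients. Here we determine the exact range of these theorems.
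Among all recurrences $a(n)a(n-m)=\sum_i w_i\,a(n-i)a(n-m+i)$ with indeterminate
weights, only those of Gale and Robinson produce polynomials, and we locate the
failure for all the others. This proves a conjecture made by Somos in 1999.
We also prove that the Somos-$k$ sequence contains a non-integer for every
$k\ge334$. Combined with previously reported computations for smaller $k$, this
shows that Somos-$k$ is an integer sequence only for $k\le7$.
\end{abstract}
\maketitle

\section{Introduction}

A recurrence that only adds and multiplies turns integers into integers. One that
also divides is expected to produce fractions almost at once, and the exceptions
call for an explanation. The best known exceptions are due to Michael Somos. His
sequence of order $k$, called Somos-$k$, starts with $a(0)=\dots=a(k-1)=1$ and
continues by
\[
a(n)a(n-k)=\sum_{i=1}^{\lfloor k/2\rfloor}a(n-i)\,a(n-k+i).
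\]
It consists of integers for $k\le7$. For $k=8$, the term $a(17)$ is a fraction.

More generally, take a nonempty set $S\subseteq\{1,\dots,\lfloor m/2\rfloor\}$ and
indeterminates $w_i$, $i\in S$, and define rational functions $a(n)$ by
\begin{equation}\label{rec}
a(n)a(n-m)=\sum_{i\in S}w_i\,a(n-i)\,a(n-m+i),\qquad a(0)=\dots=a(m-1)=1.
\end{equation}
We call $S$ a \emph{Gale-Robinson set} if $|S|\le2$, or if $S=\{p<q<r\}$ with
$r=p+q$ or $r=m-p-q$. These sets give the three-term and four-term Gale-Robinson
recurrences~\cite{Gale}. For them, Fomin and Zelevinsky~\cite{FZ} proved that
every $a(n)$ is a polynomial. When $|S|=2$, Bousquet-M\'elou, Propp and
West~\cite[Theorems 9, 11 and 20]{BPW} showed that $a(n)$ enumerates the perfect
matchings of an explicit graph, so that its coefficients are nonnegative.

It is natural to ask how far this positivity theorem extends. For $|S|=3$, Somos
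conjectured in 1999 that the $a(n)$ are polynomials only in the Gale-Robinson
case, and he predicted where polynomiality breaks down otherwise~\cite{Somos}.
For the Somos-$k$ sequences themselves, he observed in 2014 that there seemed to
be no published proof that a fraction occurs for every
$k\ge8$~\cite[A030127]{OEIS}.

\subsection{Contents}
We first prove, in Theorem~\ref{thm:main}, that the $a(n)$ are all polynomials if
and only if $S$ is a Gale-Robinson set. For every other $S$, of any size, some
$a(n)$ with $2m\le n\le 2m+\min S$ is not a polynomial. For $|S|=3$ this is
Somos's conjecture, with the range of $n$ that he predicted. Thus polynomiality,
positivity and the Laurent property are all equivalent for~\eqref{rec}.
Section~\ref{sec:obs} derives an explicit obstruction to polynomiality, and
Section~\ref{sec:class} shows that it never vanishes outside the Gale-Robinson
cases.

A rational function that is not a polynomial may still be an integer when all the
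weights are 1. Section~\ref{sec:somos} treats this arithmetic question for the
Somos sequences. Theorem~\ref{thm:somos} states that, for $k\ge334$, some term
$a(n)$ with $2k\le n\le 2k+k/8$ is not an integer. The values $8\le k\le333$ are a
matter of finite computation. For them we rely on tables in~\cite{OEIS}, which we
have not recomputed. Neither theorem uses a computer.

\subsection{Method, and relation to earlier work}
The positive half of Theorem~\ref{thm:main} is due to others. Speyer~\cite{Sp}
proved positivity for the three-term recurrences with indeterminate initial
values, and Carroll and Speyer~\cite{CS} did so for the four-term ones. Later
refinements, by Jeong, Musiker and Zhang~\cite{JMZ}, Glick and Weyman~\cite{GW},
and Chen and Musiker~\cite{CM}, stay within the three-term family. Fordy and
Marsh~\cite{FM} and Alman, Cuenca and Huang~\cite{ACH} classified various
recurrences that come from periodic seeds. Such a seed is sufficient for the
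Laurent property, but not necessary. On the arithmetic side, an abstract of
Mourad~\cite{Mo} announces that Somos-$k$ fails to be integral for infinitely
many $k$; we have not seen the proof.

Our starting point is the classical proof that Somos-4 is
integral~\cite{Gale,Ma}: work modulo $a(n)$, and compute the numerator of
$a(n+m)$. In the theory of integrable maps this is the singularity confinement
test~\cite{GRP,Hone}. The difficulty is that we have only one initial condition at
our disposal, and that $m$ and $S$ are arbitrary. For Theorem~\ref{thm:main} we
expand the numerator along a few curves on which the leading terms are binomial
coefficients. For Theorem~\ref{thm:somos} we use many values of $n$ together, so
that the terms we cannot compute enter through a single unknown constant. The
last step uses the finite difference method of P\'olya and Gelfond for
integer-valued functions~\cite{Po,Ge}.

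\section{An obstruction to polynomiality}\label{sec:obs}

In this section $S=\{p<q<r\}$. The weights are denoted by $x,y,z$, and
$W=x+y+z$. We write $[\mathcal P]$ for 1 if the statement $\mathcal P$ is true,
and for 0 otherwise.

\subsection{Preliminaries}
Put $b_u=a(m+u)$. Then $b_u=1$ for $-m\le u<0$, and for $u\ge0$,
\begin{equation}\label{brec}
b_ub_{u-m}=x\,b_{u-p}b_{u-m+p}+y\,b_{u-q}b_{u-m+q}+z\,b_{u-r}b_{u-m+r}.
\end{equation}
In particular $b_u$ is a polynomial for $u<m$. For $0\le u<m-r$ the recurrence is
simply $b_u=xb_{u-p}+yb_{u-q}+zb_{u-r}$. We call this the \emph{linear range}.
When $z=0$ it extends to $u<m-q$. In the linear range,
\begin{equation}\label{L}
b_u=1+(W-1)L_u,\qquad
L_u=\sum_{\alpha p+\beta q+\gamma r\le u}
\binom{\alpha+\beta+\gamma}{\alpha,\beta,\gamma}x^\alpha y^\beta z^\gamma,
\end{equation}
since $L_u=1+xL_{u-p}+yL_{u-q}+zL_{u-r}$. Thus
\[
b_0=\dots=b_{p-1}=W,\qquad b_p=(1+x)W-x,
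\]
and both polynomials are irreducible. We shall use six positive integers:
\begin{align*}
e&=q-p, & s&=r-q, & E&=r-p=e+s,\\
M&=m-q-r, & N&=m-p-r=M+e, & T&=m-p-q=M+E.
\end{align*}
Note that $s\le M$, and that $S$ is a Gale-Robinson set exactly when $s=p$ or
$M=p$.

\subsection{The obstruction}
Fix $t$ with $0\le t\le p$, and put $X_a=b_{t+a}$ and $\bX_a=b_{t-a}$ for
$1\le a<m$. So $\bX_a=W$ if $a\le t$, and $\bX_a=1$ otherwise. Let $U=\bX_p$, and
define
\begin{multline}\label{D}
D_t=\frac{\bX_E\bX_N-\bX_e\bX_T}{U}\,(X_eX_T-X_EX_N)
+(X_e\bX_T-U\bX_s\bX_M)X_sX_M\\
+\bX_e\bX_s\bX_MX_T+\bX_s\bX_NX_EX_M+\bX_E\bX_MX_sX_N.
\end{multline}
When $e>t$ and $s>t$, this reduces to
\begin{equation}\label{Dgen}
D_t=X_T+X_EX_M+X_sX_N+(X_e-U)X_sX_M.
\end{equation}

\begin{propo}[{\bf The obstruction}]\label{prop:obs}
If $b_u$ is a polynomial for all $u\le m+t$, then $b_t$ divides the polynomial
$UD_t$.
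\end{propo}

\begin{proof}
We compute in the domain $\qs[x,y,z]/(b_t)$, in which $x,y,z$ and $U$ are nonzero.
For $u=t$, relation~\eqref{brec} reads $xU+y+z=0$. For $u=t+i$ and $u=t+m-i$ with
$i\in S$, it gives
\begin{align*}
X_p&=y\bX_e\bX_T+z\bX_E\bX_N, & UX_{m-p}&=yX_eX_T+zX_EX_N,\\
X_q&=xX_e\bX_T+z\bX_s\bX_M, & X_{m-q}&=x\bX_eX_T+zX_sX_M,\\
X_r&=xX_E\bX_N+yX_s\bX_M, & X_{m-r}&=x\bX_EX_N+y\bX_sX_M.
\end{align*}
For $u=t+m$, it gives $xX_pX_{m-p}+yX_qX_{m-q}+zX_rX_{m-r}=0$. Substitute the six
expressions in this last sum. The products $X_e\bX_eX_T\bX_T$, $X_E\bX_EX_N\bX_N$
and $X_s\bX_sX_M\bX_M$ each occur twice, with total coefficients
\[
\frac{xy(y+xU)}U=-\frac{xyz}U,\qquad
\frac{xz(z+xU)}U=-\frac{xyz}U,\qquad yz(y+z)=-xyzU.
\]
The six other products have coefficient $xyz/U$ or $xyz$. The sum is $xyzD_t$.
\end{proof}

\noindent{\bf Example.}
Take $m=8$, $S=\{1,2,4\}$, $t=0$ and $(x,y,z)=(1,1,-2)$. Then
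$b_0,\dots,b_7$ are $0,-1,-3,-6,-9,-17,-35,-55$. We find
$D_0=b_5+2b_2b_3+(b_1-1)b_2^2=1$. Accordingly, the numerator
$b_7b_1+b_6b_2-2b_4^2$ of $b_8$ equals $-2$, while its denominator vanishes.

\subsection{Two expansions}
For $t<p$, the surface $b_t=0$ is the plane $W=0$. We shall use two lines in it.
On the line $y=0$ put $(c,v)=(r,z)$, and on the line $z=0$ put $(c,v)=(q,y)$. In
both cases $x=-v$.

\begin{Lemma}[{\bf Expansion at the origin}]\label{lem:zero}
On either line, let $u=nc+\rho$ be in the linear range, with $0\le\rho<c$. Then
$b_u=O(v^{n+1})$ as $v\to0$, and $b_u$ is not identically zero if $jp\le u<jc$ for
some integer $j$. If $c\ge2p$, then
\[
b_u=\begin{cases}
-n\,v^{n+1}+O(v^{n+2}) & \text{if }\rho<p,\\
v^{n+1}+\binom{n+1}2v^{n+2}+O(v^{n+3}) & \text{if }p\le\rho<2p,\\
v^{n+1}-(n+1)v^{n+2}+O(v^{n+3}) & \text{if }\rho\ge2p.
\end{cases}
\]
\end{Lemma}

\begin{proof}
By~\eqref{L}, the coefficient of $v^j$ in $b_u$, for $j\ge1$, is
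$-\sum(-1)^\alpha\binom j\alpha$, summed over those $\alpha$ with
$jc-\alpha(c-p)\le u$. This is 0 if $jc\le u$. Otherwise it is
\[
(-1)^K\binom{j-1}K,\qquad K=\left\lfloor\frac{jc-u-1}{c-p}\right\rfloor,
\]
which is nonzero when $jp\le u$. Suppose $c\ge2p$. For $j=n+1$ we have
$K=[\rho<p]$. For $j=n+2$ and $\rho\ge p$ we have $K=1+[\rho<2p]$.
\end{proof}

For $t=p$, the surface is given by $W=x/(1+x)$. We shall use three curves in it,
all parametrized by $x$:
\[
\C_0:\ y=0,\qquad \C_1:\ y=x^2,\qquad \C_2:\ z=0.
\]
The curve $\C_1$ is only used when $q<2p$. Put $c=r$ on $\C_0$ and $\C_1$, and
$c=q$ on $\C_2$. Since $L_u=L_p$ in the ranges concerned,
\begin{equation}\label{zeros}
b_u=0\ \text{ on $\C_0$ for }p\le u<\min(2p,r),\qquad
b_u=0\ \text{ on $\C_1$ for }p\le u<q.
\end{equation}

\begin{Lemma}[{\bf Expansion at infinity}]\label{lem:inf}
Let $x\to-1$ on one of these curves, so that $W\to\infty$. If $u=nc+\rho$ is in
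the linear range, with $0\le\rho<c$, then $b_u=K_uW^{n+1}+O(W^n)$ for a constant
$K_u$. On $\C_0$ and $\C_2$,
\[
K_u=\begin{cases}
1&\text{if }\rho<p,\text{ or if }n=0\text{ and }2p\le\rho<3p,\\
-n&\text{if }p\le\rho<2p.
\end{cases}
\]
On $\C_1$ the same values hold for $\rho<q$, and $K_u=1$ for $\rho=q$.
\end{Lemma}

\begin{proof}
The weight $w_c$ is $W+O(1)$, and the two other weights have finite limits. So
$K_u$ is the limit of the coefficient of $w_c^n$ in $L_u$. On $\C_0$ and $\C_2$
this is $\sum_{\alpha p\le\rho}(-1)^\alpha\binom{n+\alpha}\alpha$. On $\C_1$ there
is no other contribution for $\rho<q$, and for $\rho=q$ there is one more, equal
to $n+1$.
\end{proof}

\section{The recurrences that generate polynomials}\label{sec:class}

\begin{Theorem}[{\bf The range of the Gale-Robinson theorem}]\label{thm:main}
For the recurrence~\eqref{rec}, the following are equivalent.
\begin{itemize}
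\item[(i)] $S$ is a Gale-Robinson set.
\item[(ii)] If the initial values are replaced by indeterminates, every term is a
Laurent polynomial in them, whose coefficients are polynomials in the weights with
nonnegative integer coefficients.
\item[(iii)] Every $a(n)$ is a polynomial with nonnegative integer coefficients.
\item[(iv)] $a(n)$ is a polynomial over $\qs$ for $2m\le n\le2m+\min S$.
\end{itemize}
\end{Theorem}

The implication (i)$\Rightarrow$(ii) is proved in~\cite{Sp} for $|S|\le2$, and
in~\cite[Theorem~6 and the remark following it]{CS} for $|S|=3$. Clearly
(ii)$\Rightarrow$(iii)$\Rightarrow$(iv). It remains to prove
(iv)$\Rightarrow$(i).

Assume that (iv) holds and (i) does not. Let $p<q$ be the two smallest elements of
$S$. A triple $\{p<q<r\}$ is a Gale-Robinson set only for $r=\min(p+q,m-p-q)$. So
we can choose $r\in S$ with $r>q$ for which it is not. Set all other weights
to~0. The polynomials $a(n)$ then become the terms of the recurrence with support
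$\{p,q,r\}$, because those terms are nonzero. Hence we may assume
$S=\{p,q,r\}$, with $s\ne p$ and $M\ne p$.

By Proposition~\ref{prop:obs}, $D_t$ vanishes on the surface $b_t=0$ for every
$t\le p$. In each of the four cases below we find a $t$ for which it does not.
When $t<p$ we have $W=0$, and all estimates come from Lemma~\ref{lem:zero}. When
$t=p$ they come from Lemma~\ref{lem:inf}, and we use the following instances
of~\eqref{brec}:
\begin{equation}\label{far}
X_T=xb_T+yWb_{M+s}+zb_Mb_s,\qquad X_N=xb_N+yb_M+zWb_{M-s}.
\end{equation}

\subsection{The case $M<p$}
Set $y=0$. If $T\ge p$, take $t=0$. Then $X_s=X_M=0$, so $D_0=b_T$. This is
nonzero because $p\le T<r$.

If $T<p$, take $t=p$. All the barred factors equal $W$, and $X_s=0$
by~\eqref{zeros}. So $D_p=W^3X_T+W^2X_EX_M$, where $X_T=xW+zW^2\sim W^3$. If $M<E$
then $X_M=0$. Otherwise $M>s$, so that $r$ is in the linear range, and
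$X_E\sim X_M\sim W^2$. Thus $D_p\sim W^6$ or $D_p\sim2W^6$.

\subsection{The case $s<p<M$}
Set $y=0$, and write $M=nr+\mu$ with $0\le\mu<r$. Both $T$ and $r$ are in the
linear range.

\smallskip\noindent(a) \emph{Suppose $r\ge2p$ and $M\ge2p$.} Take $t=0$. Then
$X_s=0$, so $D_0=b_{M+E}+b_Eb_M$, with $b_E\sim z$. If $\mu<p$, then
$D_0\sim b_{M+E}\sim z^{n+1}$. If $\mu\ge2p$, then $D_0\sim2z^{n+2}$. If
$p\le\mu<2p$, then $n\ge1$ and $D_0\sim-nz^{n+2}$.

\smallskip\noindent(b) \emph{Suppose $r>2p$ and $M<2p$.} Take $t=p$. Then
$\bX_s=W$, $\bX_E=1$ and $X_s=0$, so
\[
D_p=\frac{1-\bX_e}W(X_eX_T-X_EX_N)+W\bX_eX_T+WX_EX_M.
\]
Since $b_M=0$, we have $X_T=O(W^2)$. Moreover $X_e=O(W)$ and $X_E\sim W^2$, while
$X_M\sim W$ if $M<E$ and $X_M\sim W^2$ if $M\ge E$. If $e>p$, then $\bX_e=1$ and
the last term dominates. If $e\le p$, then $\bX_e=W$, and~\eqref{far} gives
$X_N=[M<s+p]\,W^3+O(W^2)$. The coefficient of $W^5$ in $D_p$ is then
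$[M<s+p]+[M\ge E]$, which is positive because $E\le s+p$.

\smallskip\noindent(c) \emph{Suppose $r\le2p$.} Take $t=p$. Then
$\bX_e=\bX_s=\bX_E=W$ and $X_s=0$, so
\[
D_p=W^2X_T+WX_EX_M=\bigl(K_M+[\mu\ge E]\bigr)W^{n+5}+O(W^{n+4}).
\]
The coefficient is positive if $\mu<p$, and equals $1-n$ if $\mu\ge p$. So we are
done unless $r+p\le M<2r$. In that event, (a) applies if $r=2p$. If $r<2p$, take
$t=p-1$. Then $\bX_e=\bX_s=\bX_E=0$, and
\[
D_{p-1}=X_eX_sX_M=b_{q-1}\,b_{p+s-1}\,b_{M+p-1}.
\]
The first two indices lie in $[p,r)$ and the third lies in $[3p,3r)$, so no factor
is zero.

\subsection{The case $s>p$, $q\ge2p$}
Set $z=0$, and take $t=\max(0,2p-s)$. Then $t<p$, and~\eqref{Dgen} applies with
$U=1$ and $X_e\sim y$. Write
\[
t+s=(A-1)q+\sigma,\qquad t+M=(B-1)q+\mu,\qquad \tau=\sigma+\mu-t,
\]
with $0\le\sigma,\mu<q$. Then $B\ge A\ge1$ and $t+T=(A+B-1)q+\tau-p$. By our
choice of $t$, we have $A\ge2$ whenever $\sigma<2p$, and $B\ge2$ whenever
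$\mu<2p$.

Lemma~\ref{lem:zero} gives the leading terms of $X_s$ and $X_E$:
\[
\begin{array}{c|ccc}
 & \sigma<p & p\le\sigma<2p & \sigma\ge2p\\ \hline
X_s & (1-A)y^A & y^A+\binom A2y^{A+1} & y^A-Ay^{A+1}\\
X_E & y^A & -Ay^{A+1} & y^{A+1}
\end{array}
\]
The same table describes $X_M$ and $X_N$ in terms of $B$ and $\mu$. Hence
$D_t-X_T\sim\Gamma y^{A+B}$, where
\[
\begin{array}{c|cccc}
 & \sigma,\mu\ge p & \sigma<p\le\mu & \mu<p\le\sigma & \sigma,\mu<p\\ \hline
\Gamma & -1 & A & B & 1-AB
\end{array}
\]
If $\tau<p$, then $A+B>2$, and $X_T$ has order exactly $A+B-1$. If $\tau\ge p+q$,
then $X_T$ has order greater than $A+B$. In both cases $D_t\ne0$. Otherwise, the
coefficient of $y^{A+B}$ in $X_T$ is $1-A-B$ if $\tau<2p$, and $1$ if
$\tau\ge2p$. It cancels $\Gamma$ in only two situations.

\smallskip\noindent(a) \emph{The first is $\sigma,\mu\ge p$ and
$2p\le\tau<p+q$.} The coefficient of $y^{A+B+1}$ in $D_t$ is then
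$1+\theta+\chi+\chi'$, where
\[
\theta=\begin{cases}-A-B&\text{if }\tau\ge3p,\\ \binom{A+B}2&\text{if }\tau<3p,\end{cases}
\qquad
\chi=\begin{cases}A+1&\text{if }\sigma\ge2p,\\ -\binom{A+1}2&\text{if }\sigma<2p,\end{cases}
\]
and $\chi'$ is defined like $\chi$, with $B$ and $\mu$. Here $1$ comes from
$X_eX_sX_M$, and $\theta$ comes from $X_T$.

If $\sigma,\mu\ge2p$, then $\tau>3p$ and the sum is 3. If $\mu<2p\le\sigma$, the
sum is
\[
2-B-\binom{B+1}2<0\qquad\text{or}\qquad\binom{A+B}2+A+2-\binom{B+1}2>0.
\]
The case $\sigma<2p\le\mu$ is symmetric. If $\sigma,\mu<2p$, the sum is negative
for $\tau\ge3p$, and equals $(A-1)(B-1)>0$ for $\tau<3p$.

\smallskip\noindent(b) \emph{The second is $A=1$, $\mu<p\le\sigma$ and
$p\le\tau<2p$.} Then $\tau=s+\mu$, so that $s<2p$, $\sigma=2p<q$ and $\mu<t$. It
follows that $e>p$, and that $M=nq+\mu_0$ with $e<\mu_0<q$.

We now change to $t=p$ and the curve $\C_2$. Formula~\eqref{Dgen} applies with
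$U=W$. We have $X_e\sim W^2$ and $X_M\sim W^{n+2}$, while $X_s\sim W$ or
$X_s\sim W^2$. So the last term of~\eqref{Dgen} has degree at least $n+5$ in $W$.
On the other hand $X_E=O(W^2)$ and $X_N=O(W^{n+2})$, and~\eqref{far} gives
$X_T=O(W^{n+4})$. So the three other terms are $O(W^{n+4})$, and $D_p\ne0$.

\subsection{The case $s>p$, $q<2p$}
Here $e<p$ and $r>2p$. Write $M=nr+\mu$ with $0\le\mu<r$.

\smallskip\noindent(a) \emph{Suppose $1\le\mu\le E$.} Set $y=0$ and take $t=p-1$.
Then $\bX_e=0$ and the other barred factors are 1, so
\[
D_{p-1}=X_e(X_T+X_sX_M)-(X_E-X_s)(X_N-X_M).
\]
We have $X_e\sim z$, $X_M\sim z^{n+1}$ and $X_N=O(z^{n+1})$. Both $X_s$ and $X_E$
are $z-z^2+O(z^3)$. The index of $X_T=b_{m-q-1}$ is outside the linear range. Let
$\alpha=\lfloor(s-1)/p\rfloor\ge1$. Applying~\eqref{brec} $\alpha+1$ times gives
\[
X_T=\sum_{j=0}^{\alpha}x^jz\,b_{M-1-jp}\,b_{s-1-jp}
+x^{\alpha+1}b_{M-1+r-(\alpha+1)p},
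\]
where all the indices are in the linear range. Now $b_{s-1-jp}=O(z)$ and
$b_{M-1-jp}=O(z^n)$. Also $b_{M-1}=O(z^{n+1})$, and the last index is at least
$M-1$. Therefore $X_T=O(z^{n+3})$, and $D_{p-1}\sim z^{n+3}$.

\smallskip\noindent(b) \emph{Suppose $\mu=0$ or $\mu>E$.} Take $t=p$, so that
$\bX_e=U=W$ and the other barred factors are 1. On the curve $\C_1$ we have
$X_e=b_q=(W-1)y=-xW$. The coefficient of $X_T$ in~\eqref{D} then vanishes, and the
rest factors:
\[
D_p=-x^{-1}(X_E-xX_s)(X_N-xX_M).
\]
Since $M>s$, the index $r$ is in the linear range, and $X_E-xX_s\sim W^2$.
By~\eqref{far}, the last factor is
\[
\Xi=zWb_{M-s}+xb_N+x^2b_M-xb_{M+p}.
\]
If $\mu=0$, then $M-s=(n-1)r+q$ and $\Xi\sim W^{n+2}$. If $\mu>E$, then
$M-s=nr+\rho$ with $e<\rho<q$, and $\Xi=K_{M-s}W^{n+3}+O(W^{n+2})$. So we are done
unless $n=0$ and $p\le M-s<q$.

In that event $b_{M-s}=0$, and both $N-r$ and $M+p-r$ lie in $[0,p)$. Hence
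$b_N=xb_{N-p}+x^2b_{M-p}+zW$ and $b_{M+p}=xb_M+x^2b_{M-e}+zW$, so that
\[
\Xi=x^2b_{N-p}+x^3(b_{M-p}-b_{M-e}).
\]
These three indices lie in $[p,r)$, and $N-p>q$. Let $x\to0$ on $\C_1$. For
$p\le u<r$, formula~\eqref{L} gives
\[
b_u=1-\frac{L_u}{1+x}=-\bigl([u\ge q]+[u\ge2p]\bigr)x^2+O(x^3).
\]
Thus $\Xi\sim-x^4$ or $\Xi\sim-2x^4$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\medskip
The theorem has a consequence for numerical weights.

\begin{coro}\label{cor:density}
Suppose that $S$ is not a Gale-Robinson set, and let $\eta>0$. The number of
weight vectors in $\{1,\dots,H\}^S$ for which~\eqref{rec} gives an integer
sequence is $O(H^{|S|-1+\eta})$.
\end{coro}

\begin{proof}
Some $a(n)$ equals $P/Q$, where $P$ and $Q$ are coprime integer polynomials and
$Q$ has positive degree in some $w_i$. Their resultant $R$ with respect to $w_i$
is a nonzero polynomial in the other weights. If $a(n)$ is an integer at $w$, then
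$Q(w)$ divides $R(w)$. Discard the $O(H^{|S|-1})$ vectors at which $R$, or the
leading coefficient of $Q$ in $w_i$, vanishes. For each remaining choice of the
other weights, $R$ has $O(H^\eta)$ divisors. Each divisor is the value of $Q$ for
a bounded number of $w_i$.
\end{proof}

\section{The Somos sequences}\label{sec:somos}

We now take $m=k$ and $S=\{1,\dots,\lfloor k/2\rfloor\}$, with all weights equal
to 1.

\begin{Theorem}[{\bf Non-integrality of Somos-$k$}]\label{thm:somos}
For every $k\ge334$, the Somos-$k$ sequence has a term $a(n)$, with
$2k\le n\le2k+k/8$, that is not an integer.
\end{Theorem}

For $8\le k\le69$, the index of the first non-integer is listed
in~\cite[A030127]{OEIS}. The entry A101591, due to Hanna and Wasserman, lists the
$k\le6289$ for which this index is odd. The pattern reported there is that the
index is $2k+1$ for those $k$ and $2k$ for the others. Granting these computations
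for $k\le333$, Theorem~\ref{thm:somos} shows that \emph{Somos-$k$ is an integer
sequence if and only if $k\le7$}.

The proof has three steps. We first show that, for about $k/2$ consecutive terms,
integrality is governed by a first order recurrence. We then solve this
recurrence, and obtain a cubic polynomial whose values must be divisible by the
terms of an exponential sequence. Finally we show that this is impossible.

Throughout, $b_u=a(k+u)$, and
\[
h=\lfloor k/2\rfloor,\quad \lambda=h-1,\quad \eps=[k\text{ is even}],\quad
\zeta_u=\lambda2^u,\quad\beta_u=1+\zeta_u.
\]
For $u\ge0$ we put $\delta_u=b_u-\beta_u$ and $d_u=\delta_{h+u}$.

\subsection{A first order recurrence}
For $0\le u<k$, the numbers $c_u=b_u-1$, which vanish for $u<0$, satisfy
\begin{equation}\label{crec}
c_u=\lambda+\sum_{v<u}c_v+\eps c_{u-h}+\sum_{v\le v',\ v+v'=2u-k}c_vc_{v'}.
\end{equation}
Hence $b_u=\beta_u$ for $0\le u<k/2$. For $0\le t<h$, define
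\begin{gather*}
P_t=\lambda+\sum_{v=0}^{k+t-1}\delta_v,\qquad
Q_t=\lambda\zeta_{k+t}+\sum_{v=0}^{k+t-1}2^{k+t-v}\delta_v,\qquad
\Psi_t=(3\zeta_t+2)P_t-\zeta_tQ_t,\\
R_t=-3\zeta_t+\eps\,(2^h\zeta_t+d_t\beta_{h+t})+\sum_{j=0}^td_j\,d_{2t+1-\eps-j}.
\end{gather*}

\begin{Lemma}\label{lem:psi}
For $0\le t<h-1$,
\[
\Psi_t-R_t=\beta_t\,(3P_t-\delta_{k+t})\qquad\text{and}\qquad
\Psi_{t+1}=2(\Psi_t+R_t).
\]
\end{Lemma}

\begin{proof}
Substitute $b=\beta+\delta$ in $\beta_tb_{k+t}=\sum_{i=1}^hb_{k+t-i}b_{t+i}$. The
terms without $\delta$ give
\[
\sum_{i=1}^h\beta_{k+t-i}\beta_{t+i}-\beta_t\beta_{k+t}
=\lambda+(\eps2^h-3)\zeta_t+\lambda\zeta_t\zeta_{k+t}.
\]
The terms of the sum that are linear in $\delta$ give
$\sum_{v<k+t}\delta_v(1+2^{k+t-v}\zeta_t)+\eps d_t\beta_{h+t}$. The quadratic
terms give the sum that appears in $R_t$. Altogether,
\begin{equation}\label{lin}
\beta_t\delta_{k+t}=P_t+\zeta_tQ_t+R_t,
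\end{equation}
which is the first identity. Next, $P_{t+1}=P_t+\delta_{k+t}$ and
$Q_{t+1}=2(Q_t+\delta_{k+t})$. So
\[
\Psi_{t+1}=(6\zeta_t+2)P_t-4\zeta_tQ_t+2\beta_t\delta_{k+t},
\]
and~\eqref{lin} gives the second identity.
\end{proof}

\noindent{\bf Example.}
For $k=9$, the terms $b_0,\dots,b_8$ are $4,7,13,25,49,115,355,1483,11137$. We
find $\Psi_0=34179$, $R_0=-9$, $\Psi_1=68340$ and $R_1=2898$. Now $\beta_0=4$
divides $\Psi_0-R_0$, but $\beta_1=7$ does not divide $\Psi_1-R_1$. So $a(18)$ is
an integer and $a(19)$ is not.

\subsection{A cubic polynomial}
Let $t^*=\lfloor\lambda/4\rfloor$.

\begin{propo}\label{prop:cubic}
Let $k\ge334$, and assume that $b_k,\dots,b_{k+t^*}$ are integers. Then there is a
cubic polynomial $\Pi\in\zs[t]$, whose leading coefficient has no prime factor
other than those of $42\lambda$, such that
\[
\beta_t\mid\Pi(t)\quad\text{and}\quad|\Pi(t)|\le k^{2k}
\qquad\text{for }0\le t\le t^*.
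\]
\end{propo}

\begin{proof}
For $0\le2j\le\lambda$ and $u=h+j$, the last two terms of~\eqref{crec} only
involve indices $v<k/2$, for which $c_v=\zeta_v$. So $d_j-\sum_{i<j}d_i$ equals
$j\zeta_j^2/2$ if $k$ is odd, and $\zeta_j+(j+1)\zeta_j^2$ if $k$ is even. By
induction,
\[
d_j=\begin{cases}
\frac14\bigl(2\lambda\zeta_j+(3j-2)\zeta_j^2\bigr)&\text{if $k$ is odd},\\[2pt]
\frac12\bigl((j+\lambda+2)\zeta_j+(3j+1)\zeta_j^2\bigr)&\text{if $k$ is even}.
\end{cases}
\]
These values determine $R_t$ for $t\le t^*$; note that $d_0=0$ when $k$ is odd.
The sums are evaluated with $\sum_{j=0}^nj(n-j)=\binom{n+1}3$ and
$\sum_{j=0}^n(3j+1)2^j=(3n-2)2^{n+1}+5$. For $k$ odd,
\[
R_t=-3\zeta_t+\frac{\lambda^2(t+5)}2\,\zeta_t^2+\frac{6t^3-3t^2+13t-10}4\,\zeta_t^4.
\]
For $k$ even, with $n=2t$ and $\Lambda=\lambda+2$,
\begin{align*}
R_t={}&(2^h-3)\zeta_t+d_t(1+2^h\zeta_t)+\frac{d_t^2}2\\
&+\frac{\zeta_t^2}8\left(\binom{n+1}3+(n+1)\Lambda(n+\Lambda)
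+2\lambda(5n+5\Lambda+16)\right)\\
&+\frac{\zeta_t^4}8\left(\frac{(n+1)(3n^2+3n+2)}2
+\frac4\lambda\bigl(\Lambda(3n-2)+3n-8\bigr)\right).
\end{align*}
In both cases $R_t/\zeta_t=\sum_{i=0}^3\rho_i(t)\zeta_t^i$, where
$24\lambda\rho_i\in\zs[t]$, and
\[
\deg\rho_0\le1,\qquad\deg\rho_1\le3,\qquad\deg\rho_2\le2,\qquad
\rho_3=\tfrac32t^3+\cdots.
\]

Let $A_i$ be the polynomial with $2^iA_i(t+1)-A_i(t)=\rho_i(t)$, normalized for
$i=0$ by $A_0(0)=0$. Then $\deg A_0\le2$. For $i\ge1$, with $\Delta$ the forward
difference,
\[
A_i=\sum_{j=0}^3\frac{(-2^i)^j}{(2^i-1)^{j+1}}\,\Delta^j\rho_i .
\]
Lemma~\ref{lem:psi} says that
$\Psi_{t+1}/\zeta_{t+1}=\Psi_t/\zeta_t+R_t/\zeta_t$. Therefore, for
$0\le t\le t^*$,
\[
\frac{\Psi_t-R_t}{\zeta_t}=\Phi+\sum_{i=0}^3\bigl(A_i(t)-\rho_i(t)\bigr)\zeta_t^i,
\qquad\text{where }\ \Phi=\frac{\Psi_0}\lambda-\sum_{i=0}^3A_i(0)\lambda^i.
\]
The integer $C=48\cdot21^4\lambda$ clears all the denominators on the right. Put
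\[
\Pi(t)=C\Bigl(\Phi+\sum_{i=0}^3(-1)^i\bigl(A_i(t)-\rho_i(t)\bigr)\Bigr).
\]
As $\zeta_t\equiv-1$ modulo $\beta_t$, we have $C(\Psi_t-R_t)\equiv-\Pi(t)$. By
Lemma~\ref{lem:psi} and our assumption, $\beta_t$ divides $\Pi(t)$. The cubic
terms of $A_1$ and $\rho_1$ cancel. So only $i=3$ contributes to the coefficient
of $t^3$, which is $C(\frac32-\frac3{14})=9C/7$.

It remains to bound $\Pi$. By induction $b_u\le h^{u+1}$ for $0\le u\le k-2$,
since each of the $h$ products that make up $b_u$ is at most $h^u$. Similarly
$b_{k-1}\le h^{k+1}$. It follows that $|\Psi_0|\le k^{k+4}$. The coefficients of
the $\rho_i$ are at most $2^k$ in absolute value. The bound $k^{2k}$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:somos}}
We have $\lambda\ge166$ and $t^*<k/8$. So it suffices to show that the polynomial
$\Pi$ of Proposition~\ref{prop:cubic} cannot exist. Let
$\lambda_0=5\cdot11\cdot13\cdot19\cdot29=393965$.

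\smallskip\noindent(a) \emph{Suppose $\lambda<\lambda_0$.} Let $\ell$ be the first
of the primes $5,11,13,19,29$ that does not divide $\lambda$. Then
$\lambda\ge4(4\ell-5)$. Indeed, this is clear for $\ell\le11$. If $\ell=13$, then
$55$ divides $\lambda$, so $\lambda\ge220$. If $\ell\ge19$, then $715$ divides
$\lambda$.

Since 2 is a primitive root modulo $\ell$, there is a $t_0\le\ell-2$ such that
$\ell$ divides $\beta_t$ for $t=t_0+j(\ell-1)$, $j=0,1,2,3$. These four values are
at most $4\ell-5\le t^*$, and they are distinct modulo $\ell$. So $\Pi$ has four
roots modulo $\ell$. This is impossible, as $\ell$ does not divide its leading
coefficient.

\smallskip\noindent(b) \emph{Suppose $\lambda\ge\lambda_0$.} Then $t^*>98000$ and
$k\le9t^*$. Put $J=\lfloor t^*/20\rfloor$. For $0\le t\le t^*$, the number
\[
f(t)=\frac{\Pi(t)}{\beta_t}
=\sum_{j=1}^J(-1)^{j-1}\frac{\Pi(t)}{\zeta_t^j}
+(-1)^J\frac{\Pi(t)}{\zeta_t^J\beta_t}
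\]
is an integer. Let $\mathsf E$ be the shift $t\mapsto t+1$, and let
$\mathcal L=\prod_{j=1}^J(2^j\mathsf E-1)^4$. This operator annihilates the sum
over $j$. Its coefficients are integers, and their absolute values add up to at
most $2^{2J^2+6J}$. Hence, for $t^*/2\le t\le t^*-4J$,
\[
|\mathcal Lf(t)|\le2^{2J^2+6J}\,k^{2k}\,2^{-Jt^*/2}
\le2^{\,18t^*\log_2(9t^*)-(t^*)^2/63}<1,
\]
and so $\mathcal Lf(t)=0$. It follows that, for $t^*/2\le t\le t^*$, we have
$f(t)=\sum_{j=1}^J\Pi_j(t)2^{-jt}$, where the $\Pi_j$ are polynomials of degree at
most 3. Multiplying by $\beta_t=1+\lambda2^t$ gives
\[
(\lambda\Pi_1-\Pi)+\sum_{j=1}^{J-1}(\Pi_j+\lambda\Pi_{j+1})\,2^{-jt}
+\Pi_J\,2^{-Jt}=0.
\]
The left side satisfies a linear recurrence of order $4(J+1)$, and it vanishes at
more than $4(J+1)$ consecutive integers. So each of its polynomial coefficients is
zero. This gives in turn $\Pi_J=0,\dots,\Pi_1=0$, and finally $\Pi=0$, a
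contradiction.\qed

\section{Perspectives}

\subsection{Numerical weights}
The statement one would most like to have is that, if $S$ is not a Gale-Robinson
set, then \emph{no} choice of positive integer weights makes~\eqref{rec} an
integer sequence. We have not proved this, and we know no counterexample.
Corollary~\ref{cor:density} proves it for almost all weights, and
Theorem~\ref{thm:somos} proves it for the Somos sequences of order at least 334.
The proof of the latter uses the fact that the early terms are exactly
$1+\lambda2^u$. For a general support they involve many algebraic exponentials.
We have also left open whether the Laurent property can hold, outside the
Gale-Robinson sets, for special nonzero complex weights.

\subsection{The first fraction}
The computations in~\cite{OEIS} suggest that the first non-integer of Somos-$k$ is
always $a(2k)$ or $a(2k+1)$. By Lemma~\ref{lem:psi}, this says that two explicit
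congruences for $\Psi_0$, modulo $h$ and modulo $2h-1$, never hold together. Our
method eliminates $\Psi_0$ without computing it, and needs more congruences than
these two.

\subsection{Finite rank}
Ustinov and Beluhov have conjectured that, for Gale-Robinson sequences, matrices
such as $\bigl(a(i+j)a(i-j)\bigr)_{i,j}$ have finite rank; see~\cite{Be}. It would
be interesting to know whether this property can be added to the list in
Theorem~\ref{thm:main}.

\end{document}
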